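\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\dd}{\mathrm d}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\QED}{{\em Q.E.D.}\medskip}

\begin{document}

\begin{center}
{\Large\bf The non-dynamical r-matrices of the Calogero-Moser models under arbitrary gauge transformations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}

Feh\'er and Pusztai classified the constant r-matrices of the degenerate Calogero-Moser models under momentum independent gauge transformations. We remove this restriction and include the spectral parameter and the elliptic potential. Suppose that an arbitrary local gauge transformation of Krichever's Lax matrix yields a constant antisymmetric r-matrix with the usual Casimir pole. We prove that the new Lax matrix is necessarily that of a top on a rank one orbit. The r-matrices that occur are exactly the solutions of the classical Yang-Baxter equation that have the same poles as the potential and obey the traceless part of the associative Yang-Baxter equation, with one further non-vanishing condition in the rational case. In the elliptic and hyperbolic/trigonometric cases this gives explicit lists. For $n\geq3$ particles only one member of each list is reached without using the momenta. For the Lax matrix without spectral parameter, we show that every Belavin-Drinfeld r-matrix occurs, and not just the Cremmer-Gervais one.

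\section{Introduction}

Our aim is to find the constant r-matrices that the Calogero-Moser models of type $A_{n-1}$ acquire under gauge transformations of their Lax matrices, with no restriction on how the transformation depends on the phase space variables.

The Poisson brackets of these Lax matrices have the form
\begin{equation}
\{L_1(z),L_2(w)\}=[r_{12}(z,w),L_1(z)]-[r_{21}(w,z),L_2(w)],
\label{gen}
\end{equation}
where $r$ depends on the particle positions. This was found in \cite{AT} for the standard Lax matrix, which has no spectral parameter, and in \cite{Sk,BS} for Krichever's matrix \cite{Kr}. A gauge transformation $L\mapsto gLg^{-1}$ preserves the form of (\ref{gen}) but changes $r$, and one may ask which constant r-matrices can be produced in this way.

Feh\'er and Pusztai \cite{FP} answered this question for the standard Lax matrix of the degenerate models, under the assumption that $g$ depends on the positions only. Their answer is essentially unique: the Cremmer-Gervais r-matrix in the hyperbolic/trigonometric case, and a triangular r-matrix of Frobenius type in the rational case. Forger and Winterhalder \cite{FW} extended the method to the elliptic potential and to symmetric pairs, again with momentum independent $g$. In the presence of a spectral parameter, one such transformation is known for each potential. It leads to Belavin's r-matrix in the elliptic case \cite{H,HY,LOZ} and to particular degenerations of it in the other cases \cite{AHZ,Sm,AASZ,KZ}, and it turns the model into an integrable top. In \cite{LOZ} it is interpreted as a Hecke modification, which makes it natural to expect further equivalences of the same kind. We know of no earlier result that limits what a momentum dependent gauge transformation can produce.

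The answer turns out to involve the associative Yang-Baxter equation, whose relation to the classical one was clarified by Schedler \cite{Sch} and Polishchuk \cite{P1,P2}. Tops were attached to its trigonometric solutions in \cite{KZ}, where one of them was identified with the Sutherland model. Here neither the top nor associativity is assumed. Both are consequences of the constancy of the r-matrix.

The paper is arranged as follows. Section 2 describes the spectral polynomials of the models. In section 3 we show that any gauge transform with a constant r-matrix, in the sense defined there, is a top on a rank one orbit (Theorem 4). Section 4 contains the classification (Theorem 5). In section 5 we turn it into explicit lists (Proposition 6) and single out the r-matrices that need no momentum dependence (Proposition 7). Section 6 returns to the Lax matrix of \cite{FP}, for which every solution of the modified classical Yang-Baxter equation is shown to occur (Theorem 8). Section 7 summarizes the results and states what remains open. Three longer proofs are placed in the appendices.

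\section{The Lax matrix and its spectral polynomials}

We work over $\C$, in the centre of mass frame, with $n\geq2$. Let $\g=sl_n$, let $\h$ be its diagonal subalgebra, and let $\Omega\in\g\otimes\g$ be the Casimir element of the trace form. The traceless part of a matrix $X$ is denoted by $X^\circ$. A tensor $t\in\g\otimes\g$ acts on $Y\in\g$ by $tY:=\tr_2(tY_2)$.

Let $\Lambda\subset\C$ be a discrete subgroup, with Weierstrass functions $\wp$ and $\sigma$. The elliptic case is that of rank 2. In the {\em degenerate} cases
\[
\wp(z)=\frac{a^2}{\sinh^2az}+\frac{a^2}{3}\quad\Bigl(\Lambda=\frac{\pi i}{a}\mathbb Z\Bigr),
\qquad\text{or}\qquad \wp(z)=\frac1{z^2}\quad(\Lambda=0).
\]
The first formula covers both the hyperbolic and the trigonometric potential. The phase space $M$ consists of the $(q,p)$ with $\sum q_k=\sum p_k=0$ and $q_{kl}:=q_k-q_l\notin\Lambda$ for $k\neq l$. For a fixed coupling $\nu\neq0$, Krichever's Lax matrix is
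\begin{equation}
L(z)=\sum_kp_ke_{kk}+\nu\sum_{k\neq l}\Phi(q_{kl},z)e_{kl},\qquad
\Phi(x,z)=\frac{\sigma(z+x)}{\sigma(z)\sigma(x)}.
\label{L}
\end{equation}
One has $\Phi(x,z)\Phi(-x,z)=\wp(z)-\wp(x)$. If $J$ is the matrix with all entries 1, then
\begin{equation}
L(z)+\frac{\nu}{z}=\frac{\nu J}{z}+O(1),\qquad
\tr L(z)^2=n(n-1)\nu^2\wp(z)+\sum_kp_k^2-\nu^2\sum_{k\neq l}\wp(q_{kl}).
\label{pole}
\end{equation}
The spectral invariants of $L$ Poisson commute \cite{Sk,BS}. In the degenerate cases a diagonal conjugate of $L(z)$ tends, far from $\Lambda$, to the standard Lax matrix $L_\infty$. Its diagonal entries are the $p_k$, and its off-diagonal entries are $\nu a/\sinh aq_{kl}$ or $\nu/q_{kl}$.

Put $\cA=\C[\wp,\wp']$. This is the linear span of $1,\wp,\wp',\wp'',\dots$. In the degenerate cases every $f\in\cA$ has a limit $f(\infty)$ as the distance of $z$ from $\Lambda$ grows. Call $\Delta\in\cA$ {\em admissible} if $\Delta\neq0$ and, in the degenerate cases, $\Delta(\infty)\neq0$. For a $\Lambda$-periodic meromorphic function $f$ with poles only in $\Lambda$ we have two simple facts.

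\begin{itemize}
\item[(A1)] $f\in\cA$ if and only if $\Res_0f=0$ and $f$ is bounded away from $\Lambda$, that is, outside a uniform neighbourhood of $\Lambda$.
\item[(A2)] If $\Delta f\in\cA$ for an admissible $\Delta$, then $f\in\cA$.
\end{itemize}

For (A1), subtract an element of $\cA$ with the same principal part and use Liouville's theorem. In the elliptic case (A2) is clear. Otherwise $f$ is bounded away from $\Lambda$, and
$f=\Delta f/\Delta(\infty)+(1-\Delta/\Delta(\infty))f$.
The last term decays exponentially or like $z^{-2}$, so its residue vanishes, and (A1) applies.

Let $\cB$ be the set of polynomials
\[
F(\lambda,z)=\lambda^n+f_2(z)\lambda^{n-2}+\dots+f_n(z),\qquad f_j\in\cA,
\]
such that $F(\mu-\nu/z,z)$ has at most a simple pole at $z=0$ for every $\mu$. This way of describing the spectral curves goes back to \cite{Kr,DP}.

\head{Proposition 1.} {\em (i) $\cB$ is an affine space of dimension $n-1$, and $\det(\lambda-L(z))$ defines a generically submersive map $M\to\cB$.

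(ii) A generic $F\in\cB$ has admissible discriminant and is irreducible over the field of $\Lambda$-periodic meromorphic functions. In the elliptic case this holds for every $F\in\cB$.}

\head{Proof.} The coefficients of $\det(\lambda-L(z))$ are periodic, because $L(z+\gamma)$ is diagonally conjugate to $L(z)$ for $\gamma\in\Lambda$. They are bounded away from $\Lambda$. Their residues at $0$ depend continuously on the invariants $g_2,g_3$ of $\wp$ and vanish in the elliptic case, so they always vanish. Thus the coefficients lie in $\cA$. The pole condition follows from (\ref{pole}), since $J$ has rank one.

If $F\neq\tilde F$ lie in $\cB$, the leading coefficient of $F-\tilde F$ in $\lambda$ has at most a simple pole, so it is a non-zero constant. Hence $\dim\cB\leq n-1$. At fixed $z$, the terms of top degree in $p$ of $f_2,\dots,f_n$ are, up to sign, the elementary symmetric polynomials. These are independent, which proves (i). In the degenerate cases it follows as well that $F\mapsto F(\lambda,\infty)$ is an affine isomorphism from $\cB$ onto the monic polynomials with root sum zero.

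By (\ref{pole}) and (i), near $z=0$ every $F\in\cB$ has one root asymptotic to $(n-1)\nu/z$ and $n-1$ roots asymptotic to $-\nu/z$. If $F$ is reducible, take a factor of degree $m>0$ that does not contain the first root. The sum $t(z)$ of its roots is periodic, bounded away from $\Lambda$, and has a simple pole at $0$ with residue $-m\nu$.

In the elliptic case no such function exists. For $\Lambda$ of rank one, $t=\mathrm{const}-m\nu a\coth az$. Then two sums of $m$ roots of $F(\lambda,\infty)$ differ by $2m\nu a$, which is not the case for generic $F$. For $\Lambda=0$ we get $t=\mathrm{const}-m\nu/z$. But if $F(\lambda,\infty)$ has simple roots, every root of $F$ is $\mathrm{const}+O(z^{-2})$ at infinity. This proves irreducibility. The claim about the discriminant follows from irreducibility in the elliptic case, and from the above isomorphism otherwise. \QED

The next lemma produces all our gauge transformations.

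\head{Lemma 2.} {\em Let $N$ be an algebraic symplectic manifold of dimension $2n-2$ carrying a $\g$-valued Lax matrix $K(z)$. Suppose that $\det(\lambda-K(z))$ defines a dominant algebraic map $N\to\cB$ with Poisson commuting components. Then near a generic point of $M$, and for $z$ in a small disc, there are a local symplectomorphism $\psi$ into $N$ and a holomorphic $GL_n$-valued function $g(q,p,z)$ with $K\circ\psi=gLg^{-1}$. The same holds for $L_\infty$ and a matrix $K$ without spectral parameter, with the monic polynomials of root sum zero in place of $\cB$.}

\head{Proof.} Choose points of $M$ and $N$ at which the two maps to $\cB$ are submersive and take the same generic value. By the Carath\'eodory-Jacobi-Lie theorem, affine coordinates on $\cB$ can be completed to Darboux coordinates near each point. Identifying the two charts defines $\psi$. Then $K\circ\psi$ and $L$ are holomorphic families of matrices with the same spectrum, which is simple for generic $z$. Such families are locally holomorphically conjugate. \QED

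\section{Must the transformed system be a top?}

Let $D\subset\C\setminus\Lambda$ be a disc. A $\g\otimes\g$-valued function $r(z,w)$ on $D\times D$, independent of $(q,p)$, is called a {\em constant r-matrix of the model} if it has the following two properties.

\begin{itemize}
\item[(R1)] $r_{12}(z,w)=-r_{21}(w,z)$, and $r(z,w)-\kappa\Omega/(z-w)$ is holomorphic for some constant $\kappa\neq0$.
\item[(R2)] There are a connected open set $U\subset M$ and a holomorphic map $g:U\times D\to GL_n$ such that $L'=gLg^{-1}$ satisfies
\begin{equation}
\{L'_1(z),L'_2(w)\}=[r(z,w),L'_1(z)+L'_2(w)].
\label{PB}
\end{equation}
\end{itemize}

We allow $U$ and $D$ to be shrunk. Nothing is assumed about the dependence of $g$ on $p$, about the continuation of $g$ or $r$ beyond $D$, or about the Yang-Baxter equation. The pole in (R1) is of the same form as that of the dynamical r-matrix of \cite{Sk,BS}. All our arguments apply to any constant multiple of the Poisson bracket, so we set $\kappa=1$. Two r-matrices are {\em equivalent} if they are related by $\varphi(z)\otimes\varphi(w)$, with $\varphi$ holomorphic and $\operatorname{Aut}\g$-valued.

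We use the following theorem of Belavin and Drinfeld \cite{BD1,BD2}. A function with property (R1) that solves the classical Yang-Baxter equation
\begin{equation}
[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=0
\label{CYBE}
\end{equation}
is equivalent to a solution $r(z-w)$ in {\em normal form}. This means that $r(z)$ is meromorphic on $\C$, its poles are simple and form a discrete subgroup $\Lambda_r$, and
\begin{equation}
r(z+\gamma)=(T_\gamma\otimes1)r(z),\qquad T_\gamma\in\operatorname{Aut}\g,\quad\gamma\in\Lambda_r.
\label{qp}
\end{equation}
Moreover $r$ is elliptic, rational in $e^{cz}$, or rational in $z$, according as $\Lambda_r$ has rank 2, 1 or 0. Constant automorphisms preserve normal forms. Hence the equivalence can be chosen inner, and it can then be absorbed into $g$.

For a normal form $r$, let $V=\{r(z)Y\mid Y\in\g\}$ and let $W$ be the span of $V$ and its derivatives in $z$. Laurent expansion at $0$ embeds $W$ in $\g((z))$, which carries the form $\langle X,Y\rangle=\Res_0\tr(XY)$. It is standard that (\ref{CYBE}) and antisymmetry make $W$ an isotropic Lie subalgebra complementary to $\g[[z]]$; see \cite{ES}. Consequently $W^\perp=W$. Inspection of the leading poles shows that $V$ generates $W$.

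\head{Lemma 3.} {\em Let $r$ be a normal form with $\Lambda_r=\Lambda$. The eigenvalues of each $X\in W$ are bounded away from $\Lambda$. Furthermore $\tr(WW)\subset\cA$ and $\cA W\subset W$.}

\head{Proof.} The first claim needs proof only in the degenerate cases. Let $t=1/z$ or $t=e^{\pm cz}$ be a local coordinate at infinity. Since $\partial_z$ does not raise the order of a pole in $t$, the elements of $W$ have poles of bounded order there. As $r(z)$ is generically invertible, they generate a lattice of full rank over the ring of convergent series in $t$. The operator $\ad X$ preserves this lattice, so its eigenvalues are bounded. Hence so are those of $X$.

Now (A1) and isotropy give $\tr X^2\in\cA$, and we polarize. For $f\in\cA$ we then have $\langle fX,Y\rangle=\Res_0f\tr(XY)=0$ for all $Y\in W$. Thus $fX\in W^\perp=W$. \QED

For a $\g$-valued function $K(z)$ write
\[
\delta(K)(z,w)=[r(z-w),K_1(z)+K_2(w)],
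\]
and for $S\in\g$ put $L_S(z)=r(z)S$. Contracting the third factor of (\ref{CYBE}) with $S$ gives
\begin{equation}
\delta(L_S)=-\sum_{a,b}\tr(S[t^a,t^b])\;r(z)t_a\otimes r(w)t_b,
\label{top}
\end{equation}
where $t_a$ and $t^a$ are dual bases of $\g$. So $L_S$ satisfies (\ref{PB}) when $S$ carries the Lie-Poisson bracket. This is the Lax matrix of the {\em top}. We need it on the $(2n-2)$-dimensional orbit
\[
\cO=\{\nu(vu^T-1)\mid u,v\in\C^n,\ u^Tv=n\}.
\]

\head{Theorem 4.} {\em Every constant r-matrix of the model solves (\ref{CYBE}). When it is brought to normal form, one has $\Lambda_r=\Lambda$ and
\[
L'(z)=r(z)S(q,p),
\]
where $S:U\to\cO$ is a local symplectomorphism.}

\medskip
The proof is in appendix A. It rests on the observation that the right hand side of (\ref{PB}) is a tensor of rank at most $2n-2$. This forces $L'$ to continue to all of $\C$, and leaves room for only one pole, with a residue of minimal orbit dimension.

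\medskip\noindent{\em Remark.} Antisymmetry cannot be dropped from Theorem 4. In the rational case take $K(z)=x+\nu(J-1)/z$ on $N=T^*\h$, where $x\in\h$ is the base point. This is the limit of $L(z)$ for widely separated particles, so Lemma 2 applies to it. Its entries Poisson commute, so it is not a top on $\cO$. Nevertheless it obeys (\ref{gen}) with
\[
r(z,w)=\frac{\Omega}{z-w}+\frac{b}{w},\qquad b=\sum_{k,l}e_{kk}^\circ\otimes e_{lk}^\circ ,
\]
because $[b_{12},J_1]-[b_{21},J_2]=[\Omega,J_1]$.

\section{Constant r-matrices and associativity}

Call a normal form $r$ {\em associative} if $(XY)^\circ\in W$ for all $X,Y\in W$. Equivalently,
\begin{equation}
\mathrm{pr}^{\otimes3}\bigl(r_{12}r_{13}-r_{23}r_{12}+r_{13}r_{23}\bigr)=0,
\qquad r_{ij}=r_{ij}(z_i-z_j),
\label{AYB}
\end{equation}
where $\mathrm{pr}(X)=X^\circ$. Indeed, the poles of the left hand side at $z_1=z_2$ and $z_1=z_3$ cancel. After expansion in $z_2$ and $z_3$, its last two terms have their first factor in $W$. So the left hand side is the $\g[[z_1]]$-component of the generating series of the products $(XY)^\circ$. Equation (\ref{AYB}) is the traceless part of the classical limit of the associative Yang-Baxter equation. It appears as condition (d) in \cite[Theorem 1.4]{P1}.

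If $r$ is associative and $\Lambda_r=\Lambda$, then Lemma 3 shows that
\[
W^+:=\cA\cdot1\oplus W
\]
is an associative $\cA$-algebra whose traces lie in $\cA$. (Algebras of this kind are the orders studied in \cite{P2}.) In particular the coefficients of
\[
F_S(\lambda,z):=\det(\lambda-L_S(z))
\]
lie in $\cA$. For $S\in\cO$ the residue of $L_S+\nu/z$ has rank one, so $F_S\in\cB$. We call $r$ {\em regular} if the discriminant of $F_S$ is admissible for at least one $S\in\cO$. Associativity and regularity are preserved by equivalences between normal forms, including the outer one $r\mapsto r^{T\otimes T}$.

By Theorem 4, the following result describes all constant r-matrices of the model.

\head{Theorem 5.} {\em For a normal form $r$ the following statements are equivalent.
\begin{itemize}
\item[(a)] $r(z-w)$ is a constant r-matrix of the model.
\item[(b)] $\Lambda_r=\Lambda$, and $S\mapsto F_S$ is a dominant map $\cO\to\cB$.
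\item[(c)] $\Lambda_r=\Lambda$, and $r$ is associative and regular.
\end{itemize}
When they hold, the gauge transformation exists near a generic point of $M$.}

\medskip
We shall use one observation twice. Suppose that $\Lambda_r=\Lambda$ and that $F_S$ has coefficients in $\cA$ and discriminant $\Delta\neq0$. On its image, $\ad L_S$ is annihilated by $\prod_{i\neq j}(t-\lambda_i+\lambda_j)$, where the $\lambda_i$ are the roots of $F_S$. This polynomial has coefficients in $\cA$ and constant term $\pm\Delta$. Therefore
\begin{equation}
X\in W,\quad X(z)\in\operatorname{im}\ad L_S(z)\ \text{for generic } z
\quad\Longrightarrow\quad \Delta X\in[L_S,W].
\label{im}
\end{equation}

\head{Proof of Theorem 5.} Assume (a). By Theorem 4 and Proposition 1, $F_S\in\cB$ for $S$ in an open subset of $\cO$, and the image of this subset has interior points. Since $\cO$ is irreducible, (b) follows. Conversely, (b) implies (a) and the last assertion, by (\ref{top}) and Lemma 2. The implication from (c) to (b) is proved in appendix B.

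It remains to derive (c) from (b). Choose $S\in\cO$ such that $F_S$ is generic in the sense of Proposition 1. Its discriminant $\Delta$ is admissible, so only associativity has to be shown. In this proof write $L$ for $L_S$.

{\em Step 1: the $T_\gamma$ are inner.} For $n=2$ every automorphism is inner. For $n\geq3$, an outer $T_\gamma$ would make the spectrum of $L(z+\gamma)$ the negative of that of $L(z)$. As $F_S$ is periodic, the spectrum of $S$ would be symmetric about $0$, which is false.

{\em Step 2: $y:=(L^k)^\circ$ lies in $W$ for all $k\geq1$.} Decompose $y=y_W+y_+$ with $y_W\in W$ and $y_+\in\g[[z]]$. The function $S\mapsto\Res_0\tr L_S^{k+1}$ vanishes on $\cO$. Differentiating it along $[Y,S]$ and using the isotropy of $W$, we obtain
\[
0=\langle y,r(z)[Y,S]\rangle=\tr\bigl(y_+(0)[Y,S]\bigr)\qquad\text{for all }Y\in\g.
\]
So $y_+(0)$ commutes with $S$, and $[y_+,L]$ is regular at $0$. But $[y_+,L]=-[y_W,L]$ lies in $W$, and hence it vanishes.

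By Step 1, both $y$ and $y_W$ are transformed by $T_\gamma$ under $z\mapsto z+\gamma$. Thus $y_+$ is entire. The matrices $y$ and $y_W$ commute, and their eigenvalues are bounded away from $\Lambda$ by Lemma 3. By Liouville's theorem the eigenvalues of $y_+$ are constant. Since $y_+$ commutes with $L$, it is generically semisimple. If it were non-zero, its eigenspaces would split $F_S$ into factors with periodic meromorphic coefficients, contradicting Proposition 1. Hence $y_+=0$. Together with Lemma 3 this gives $\cA[L]\subset W^+$, where $W^+$ is at this stage only known to be an $\cA$-module.

{\em Step 3: $(LX+XL)^\circ\in W$ for all $X\in W$.} Write $X=X'+X''$, with $X'=\sum_{j=0}^{n-1}b_jL^j$ in the centralizer of $L$ and $X''$ in the image of $\ad L$. The $b_j$ solve
\[
\sum_jb_j\tr L^{i+j}=\tr(XL^i),\qquad 0\leq i<n.
\]
The right hand sides lie in $\cA$ by Step 2, and the determinant of the system is $\Delta$. So $\Delta X'\in\cA[L]$. Being traceless, $\Delta X'$ lies in $W$. Then $\Delta X''\in W$, and (\ref{im}) gives
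\[
\Delta^2X\in\cA[L]+[L,W].
\]
Now $L[L,Y]+[L,Y]L=[(L^2)^\circ,Y]$ belongs to $W$ for $Y\in W$. Hence $x:=(LX+XL)^\circ$ satisfies $\Delta^2x\in W$. For any $Y\in W$, the function $f=\tr(xY)$ is periodic, has poles only in $\Lambda$, and obeys $\Delta^2f\in\cA$. By (A2) its residue is zero. Thus $x\in W^\perp=W$.

{\em Step 4.} The set of $Y\in W$ with $(YX+XY)^\circ\in W$ for all $X\in W$ is a Lie ideal of $W$. By Step 3 it contains $L_S$ for generic $S\in\cO$. These elements span $V$, which generates $W$, so the ideal is all of $W$. As $W$ is also closed under commutators, $r$ is associative. \QED

\section{Identification of the constant r-matrices}

\subsection{Arbitrary gauge transformations}

We recall the lists of \cite{BD1}. For $\Lambda_r$ of rank 2, the solutions are equivalent to Belavin's r-matrices $r^{(d)}$ with $\gcd(d,n)=1$. For these, the $T_\gamma$ attached to a basis of $\Lambda_r$ are conjugations by two matrices whose group commutator is $e^{2\pi id/n}$. Transposition changes $d$ to $-d$.

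For rank one, rescale $z$ so that $\Lambda_r=2\pi i\mathbb Z$, and suppose that the $T_\gamma$ are inner. Take indices modulo $n$, and let $\alpha_k$ be the root of $e_{k,k+1}$. The data of a solution are an isometry $\tau:\Gamma_1\to\Gamma_2$ between subsets of $\{\alpha_1,\dots,\alpha_n\}$, whose iterates take each root out of $\Gamma_1$, and a skew operator $s$ on $\h$ with
\begin{equation}
\tau\alpha\bigl((s+\tfrac12)Y\bigr)=\alpha\bigl((s-\tfrac12)Y\bigr),\qquad\alpha\in\Gamma_1,\quad Y\in\h.
\label{s}
\end{equation}
Let $\theta$ be the homomorphism $e_\alpha\mapsto e_{\tau\alpha}$ on the subalgebra generated by the $e_\alpha$, $\alpha\in\Gamma_1$, extended by zero to the other root vectors. Identify operators on $\h$ with elements of $\h\otimes\h$. The solution is then equivalent to
\begin{align}
r(z)={}&s+\tfrac12\coth\tfrac z2+\sum_{k=1}^n\sum_{m=1}^{n-1}\Bigl(\frac{e^{mz/n}}{e^z-1}\,e_{k,k+m}\otimes e_{k+m,k}\nonumber\\
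&+\sum_{j\geq1}\bigl(e^{-mz/n}e_{k+m,k}\otimes\theta^je_{k,k+m}-e^{mz/n}\theta^je_{k,k+m}\otimes e_{k+m,k}\bigr)\Bigr).
\label{trig}
\end{align}

\head{Proposition 6.} {\em Up to equivalence, the constant r-matrices of the models are the following.
\begin{itemize}
\item[(i)] Elliptic case: all the $r^{(d)}$ with pole lattice $\Lambda$.
\item[(ii)] Hyperbolic/trigonometric case, with $\Lambda=2\pi i\mathbb Z$: the solutions (\ref{trig}) for which
\[
s=\tfrac12(C+1)(C-1)^{-1},\qquad \tau\alpha_k=\alpha_{C(k)}.
\]
Here $C$ is any $n$-cycle, acting on $\h$ by permuting the entries, and $\Gamma_1$ is any proper subset of $\{\alpha_1,\dots,\alpha_n\}$ such that $C(k+1)=C(k)+1$ whenever $\alpha_k\in\Gamma_1$.
\item[(iii)] Rational case: the rational solutions of (\ref{CYBE}) and (\ref{AYB}) for which $\lim_{z\to\infty}F_S(\lambda,z)$ has simple roots for some $S\in\cO$.
\end{itemize}}

\head{Proof.} Statement (iii) is Theorem 5. In case (i), $\tr(XYZ)$ is an elliptic function with a single pole for $X,Y,Z\in W$. Its residue vanishes, so $(XY)^\circ\in W^\perp=W$. Regularity follows from Proposition 1.

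Consider (ii), and let $r$ be a constant r-matrix. By Step 1 above it has the form (\ref{trig}). For $Y\in\h$ we have $r(z)Y=(s+\frac12\coth\frac z2)Y$. By associativity the invariants of this matrix lie in $\cA$, so they have the same limit at the two ends of the strip. Thus $(s+\frac12)Y$ and $(s-\frac12)Y$ have the same spectrum for every $Y$. A vector space is not a finite union of proper subspaces, so $s+\frac12=C(s-\frac12)$ for one permutation $C$. This reads $(C-1)(s-\frac12)=1$. Hence $C$ has no fixed vector in $\h$, which means that it is an $n$-cycle, and $s$ is as stated. Equation (\ref{s}) now says that $\tau$ is induced by $C$.

Conversely, these data are the associative Belavin-Drinfeld structures of \cite{Sch,P1}. By \cite[Theorem 0.1(i)]{P1}, the corresponding solution (\ref{trig}) is the traceless part of the classical limit of a unitary solution of both the associative and the quantum Yang-Baxter equation. By \cite[Theorem 1.4(ii)]{P1} it therefore satisfies (\ref{AYB}). For regularity take $S=\nu(ne_{11}-1)$. The limiting eigenvalues of $L_S$ are the entries of $(C-1)^{-1}S$. Along the cycle $C$ they form an arithmetic progression with step $\pm\nu$, so they are distinct. \QED

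For example, the standard trigonometric solution with $s=0$ and $\Gamma_1=\emptyset$ does not occur for $n\geq3$, although its twist by any $n$-cycle does. The extra condition in (iii) is a real restriction, since Yang's solution $\Omega/z$ is associative but not regular.

\subsection{Momentum independent gauge transformations}

For each potential, the papers \cite{H,HY,LOZ,AHZ,Sm,AASZ,KZ} provide a momentum independent gauge transformation, defined for generic $q$, that leads to a constant r-matrix. Denote this r-matrix by $r_*$. In the elliptic case it is $r^{(\pm1)}$. The following is the counterpart, with spectral parameter, of the uniqueness theorem of \cite{FP}. Its proof is in appendix C.

\head{Proposition 7.} {\em Let $n\geq3$. If the gauge transformation in (R2) does not depend on $p$, then $r$ is equivalent to $r_*$.}

\medskip
Thus all the other r-matrices of Proposition 6 require momentum dependence. In the elliptic case these are the $r^{(d)}$ with $d\not\equiv\pm1$ modulo $n$, which exist for $n=5$ and for every $n\geq7$.

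\section{The Lax matrix without spectral parameter}

We now turn to the standard Lax matrix $L_\infty$ treated in \cite{FP}. Say that $\rho\in\g\wedge\g$ {\em occurs} if some local holomorphic gauge transform $L'=gL_\infty g^{-1}$ satisfies
\begin{equation}
\{L'_1,L'_2\}=[\rho,L'_1+L'_2].
\label{PB0}
\end{equation}
By the modified classical Yang-Baxter equation we mean (\ref{CYBE}) for a constant tensor, with a non-zero $\g$-invariant element on the right hand side.

\head{Theorem 8.} {\em For each degenerate potential, every solution $\rho\in\g\wedge\g$ of the modified classical Yang-Baxter equation occurs, near a generic point of $M$. In contrast, for even $n\geq66$ there are antisymmetric solutions of the unmodified equation that do not occur.}

\head{Proof.} A constant factor in $\rho$ can be absorbed into the symplectic form of the manifold $N$ constructed below. By \cite{BD1} we may thus assume, after conjugation, that $r=\rho+\frac12\Omega$ solves (\ref{CYBE}) and acts by
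\[
rY=(s+\tfrac12)Y_0-\sum_{j\geq1}\theta^jY_++\sum_{j\geq0}(\theta^*)^jY_-.
\]
Here $Y_0,Y_+,Y_-$ are the diagonal, upper and lower parts of $Y$. The data $\Gamma_1,\tau,s,\theta$ are as in section 5, but with $\Gamma_1,\Gamma_2\subset\{\alpha_1,\dots,\alpha_{n-1}\}$, and $\theta^*$ is the adjoint of $\theta$.

Let $\mathfrak l$ be the semisimple subalgebra with simple roots $\Gamma_1$. It is a sum of algebras $sl_m$. Let $\cO_1\subset\mathfrak l$ be the product of their orbits of type $\cO$, so that $\dim\cO_1=2|\Gamma_1|$. Put
\[
\h^\tau=\{H\in\h\mid\tau\alpha(H)=\alpha(H)\ \text{for all }\alpha\in\Gamma_1\},
\qquad N=\cO_1\times T^*\h^\tau .
\]
Then $\dim N=2n-2$. On $N$ define
\[
K=rS+H,\qquad S\in\cO_1,\quad H\in\h^\tau,
\]
where $H$ is the base point in $T^*\h^\tau$.

The second tensor factor of $r$ lies in the upper parabolic subalgebra attached to $\Gamma_1$. This is the sum of $\mathfrak l$ and an ideal orthogonal to $\mathfrak l$. So for $S\in\mathfrak l$ the identity (\ref{top}) holds with the sum restricted to dual bases of $\mathfrak l$. Also $[r,H_1+H_2]=0$. It follows that $K$ satisfies (\ref{PB0}), and in particular its spectral invariants commute.

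To apply Lemma 2 we must show that the spectrum of $K$ is generic. Choose $X,Z\in\h$ with $\tau\alpha(X)=\alpha(X)+2$ and $\alpha(Z)=\alpha(X)+1$ for $\alpha\in\Gamma_1$. This is possible because $\tau$ has no cycles. Replace $S$ by $e^{tZ}Se^{-tZ}$, and conjugate the resulting $K$ by $e^{-tX}$. For a positive root $\beta$ of $\mathfrak l$ of height $m$, the terms $\theta^je_\beta$ with $j\geq1$ acquire the factor $e^{(1-2j)mt}$. The terms $(\theta^*)^je_{-\beta}$ with $j\geq0$ acquire the factor $e^{-(1+2j)mt}$. As $t\to+\infty$, only the diagonal matrix $(s+\frac12)S_0+H$ survives.

The diagonal part $S_0$ ranges over all of $\h\cap\mathfrak l$. By (\ref{s}),
\[
(\alpha-\tau\alpha)\bigl((s+\tfrac12)S_0+H\bigr)=\alpha(S_0),\qquad\alpha\in\Gamma_1.
\]
Hence $(S_0,H)\mapsto(s+\frac12)S_0+H$ is injective, and by dimension it is onto $\h$. So the characteristic polynomial of $K$ defines a dominant map, and Lemma 2 proves the first claim.

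For the second claim let $n=2m$, and let $\mathfrak f$ be the abelian subalgebra formed by the upper right $m\times m$ block. Every $\rho\in\mathfrak f\wedge\mathfrak f$ solves (\ref{CYBE}). If $\rho$ occurs, then $[\rho,L'_1+L'_2]$ has rank at most $2n$ for some matrix $L'$ with generic spectrum. Such matrices depend on fewer than $n^2$ parameters, and bivectors of rank at most $2n$ on fewer than $2n^3$. These two data determine $\rho$ up to the zero weight space of $\g\wedge\g$, which has dimension $(n-1)^2$. So the $\rho$ that occur lie in a set of dimension less than $2n^3+2n^2$. For $m\geq33$ this is smaller than $\dim\mathfrak f\wedge\mathfrak f=m^2(m^2-1)/2$. \QED

The theorem applies equally to the $gl_n$-valued matrix of \cite{FP}, since the total momentum Poisson commutes with the traceless part. Note that $L'$ need not determine the point of the phase space here, whereas in Theorem 4 it does so locally. For instance, $L'$ is diagonal when $\Gamma_1=\emptyset$.

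\section{Conclusion}

We have determined the constant antisymmetric r-matrices with Casimir pole that arise from Krichever's Lax matrix by local gauge transformations depending on both positions and momenta. The transformed Lax matrix is always $\tr_2(r(z)S_2)$, with $S$ on a rank one orbit. The r-matrix solves the classical Yang-Baxter equation and the traceless associative equation (\ref{AYB}), and its poles are those of the potential.

In the elliptic and hyperbolic/trigonometric cases these conditions are also sufficient. They give all of Belavin's r-matrices, and the trigonometric r-matrices of the associative Belavin-Drinfeld structures, respectively. In the rational case one must add that the top has simple spectrum at infinity. For $n\geq3$, momentum independent transformations reach exactly one equivalence class for each potential. Without the spectral parameter, the uniqueness found in \cite{FP} gives way to the whole Belavin-Drinfeld list once momentum dependence is allowed.

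Some questions remain. In the rational case we have a necessary and sufficient condition but no list. For $L_\infty$ we have not determined which solutions of the unmodified Yang-Baxter equation occur. Unlike \cite{FP}, we assume antisymmetry, and the example in section 3 shows that without it the answer changes. Finally, our transformations are local and complex, and their global and real forms are not studied here.

\appendix

\section{Proof of Theorem 4}

Write $x=(q,p)$. We may assume that the eigenvalues $\lambda_k(z,x)$ of $L'$ are distinct and holomorphic on $U\times D$. Let $\h(z,x)$ be the centralizer of $L'(z,x)$ in $\g$.

\head{The Yang-Baxter equation.} For large generic momenta, perturbation theory gives
\[
\lambda_k=p_k+\nu^2\sum_{l\neq k}\frac{\wp(z)-\wp(q_{kl})}{p_k-p_l}+O(|p|^{-2}).
\]
So the meromorphic function $\prod_{k\neq l}\partial_z(\lambda_k-\lambda_l)$ on $M\times\C$ is not identically zero. In other words, for generic $x$ no difference of eigenvalues is constant in $z$. It follows that for generic $x,z_1,z_2,z_3$ the centralizer of $L'_1(z_1)+L'_2(z_2)+L'_3(z_3)$ in $\g^{\otimes3}$ is $\bigotimes_i\h(z_i,x)$. The analogous statement holds for two factors.

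By the Jacobi identity, the left hand side of (\ref{CYBE}) lies in this centralizer. Suppose that it is not zero. Contracting its last two factors, we obtain a non-zero function $c(z)$, independent of $x$, that commutes with $L'(z,x)$ for all $x$. Apply $\ad c(z)\otimes1$ to (\ref{PB}). The left hand side is annihilated, so $t=[c(z)\otimes1,r(z,w)]$ commutes with $L'_1(z)+L'_2(w)$. Hence $t\in\h(z,x)\otimes\h(w,x)$ generically. Thus $t$ lies in both the kernel and the image of the semisimple operator $\ad c(z)\otimes1$, and $t=0$. The residue at $w=z$ gives $[c(z)\otimes1,\Omega]=0$, so $c=0$. This contradiction proves (\ref{CYBE}). From now on $r$ is in normal form.

\head{Analytic continuation.} Fix $x$ and put $K(z)=L'(z,x)$. The Poisson tensor of $M$ has rank $2n-2$, so (\ref{PB}) gives
\begin{equation}
\delta(K)(z,w)=\sum_{a=1}^mu_a(z)\otimes v_a(w),\qquad m\leq2n-2,
\label{rank}
\end{equation}
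with holomorphic $u_a,v_a$ on $D$ and linearly independent $v_a$. Choose functionals $\ell_a$ with $\ell_a(v_b)=\delta_{ab}$, each a finite combination of evaluations at points $w_j\in D$. Let $\Pi=1-\sum_av_a\ell_a$, acting on the variable $w$ and the second tensor factor. Then $\Pi\delta(K)=0$, that is,
\begin{equation}
\Pi\,[r(z-\cdot),K(z)\otimes1]=-\Pi\,[r(z-\cdot),1\otimes K(\cdot)].
\label{lin}
\end{equation}

Regard this as a linear system for the element $K(z)\in\g$. Its coefficients and right hand side are meromorphic in $z\in\C$. For $z\in D$ different from the $w_j$, the map $Y\mapsto\Pi[r(z-\cdot),Y\otimes1]$ is injective, because its value has a pole at $w=z$ with residue $-[\Omega,Y\otimes1]$. Choosing finitely many of the equations and applying Cramer's rule, we see that $K$ continues meromorphically to $\C$.

By (\ref{qp}), $T_\gamma^{-1}K(z+\gamma)$ solves the same system as $K(z)$. Therefore
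\[
K(z+\gamma)=T_\gamma K(z),\qquad\gamma\in\Lambda_r.
\]
The bound (\ref{rank}) on the rank and the identity $\det(\lambda-K)=\det(\lambda-L)$ persist under the continuation.

\head{The poles.} Let $K$ have the principal part $\sum_{j=1}^kS_j(z-z_0)^{-j}$ at $z_0$, with $S_k\neq0$. Take the principal part of $\delta(K)$ in both variables at $(z_0,z_0)$. Only the term $\Omega/(z-w)$ of $r$ contributes, and the result is
\[
-\sum_{i,j\geq1}[\Omega,S_{i+j-1}\otimes1]\,(z-z_0)^{-i}(w-z_0)^{-j},
\]
with $S_j=0$ for $j>k$. This tensor is block anti-triangular, so its rank is at least $k\operatorname{rank}\ad S_k$. At $(z_0,w_0)$ with $z_0-w_0\notin\Lambda_r$, the double principal part vanishes. Hence the sum of the numbers $k\operatorname{rank}\ad S_k$, over the poles of $K$ modulo $\Lambda_r$, is at most $2n-2$.

Every non-zero adjoint orbit of $sl_n$ has dimension at least $2n-2$, with equality only for the orbits of a rank one matrix plus a scalar. By (\ref{pole}), $K$ does have a pole at $0$. We conclude that the poles of $K$ are exactly the points of $\Lambda_r$, that they are simple, and that the residue $S$ at $0$ is a rank one matrix plus a scalar. By (\ref{pole}) its eigenvalues are $(n-1)\nu,-\nu,\dots,-\nu$, so $S\in\cO$. The function $\tr K^2$ is $\Lambda_r$-periodic, has a pole at $0$, and has no poles outside $\Lambda_r$. Comparison with (\ref{pole}) gives $\Lambda_r=\Lambda$.

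\head{The regular part.} The function $c=K-L_S$ is entire and satisfies $c(z+\gamma)=T_\gamma c(z)$. Hence $\delta(c)$ is entire in both variables. By (\ref{top}), $\delta(L_S)$ lies in $V\otimes V$ and has rank $2n-2$. Since $V$ contains no non-zero entire function, the ranks of $\delta(L_S)$ and $\delta(c)$ add. So (\ref{rank}) forces $\delta(c)=0$.

Setting $w=0$ in this equation gives
\[
[r(z),c(z)\otimes1]=-[r(z),1\otimes c(0)].
\]
As $r(z)$ is generically non-degenerate, $c$ is determined by $c(0)$. Thus the entire solutions of $\delta(c)=0$ form a finite dimensional space $E$.

Now let $x$ vary. The map $L':U\to V\oplus E$ is holomorphic, with components $S(x)$ and $c(x)$. Comparing (\ref{PB}) with (\ref{top}), we find that $S$ has the Lie-Poisson brackets and that $c$ Poisson commutes with $S$. So $S:U\to\cO$ is a Poisson map between symplectic manifolds of the same dimension, and hence a local symplectomorphism. It follows that $c$ does not depend on $x$. Finally, (\ref{pole}) and the isotropy of $W$ give
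\[
0=\Res_0\tr (L')^2=2\tr(S\,c(0))
\]
for $S$ in an open subset of $\cO$. Such a subset spans $\g$, so $c(0)=0$ and $c=0$. \QED

\section{Completion of the proof of Theorem 5}

Assume (c). We already know that $F_S\in\cB$ for $S\in\cO$. Let $T$ be a smooth piece of the fibre of $\cO\to\cB$ through a generic point. Its spectral polynomial has an admissible discriminant $\Delta$. We show that $T$ is isotropic. Then $\dim T\leq n-1$, and the map is dominant. The argument adapts Laumon's proof that the global nilpotent cone is isotropic \cite{La}.

If $z\notin\Lambda$ and $\Delta(z)\neq0$, the map $S\mapsto L_S(z)$ sends $T$ into one regular semisimple orbit. Let $\omega_z$ be the pull-back of the Kirillov form of this orbit. Two tangent vectors to $T$ give isospectral variations $X_1,X_2\in W$ of $L_S$. By (\ref{im}), $\Delta X_i=[Y_i,L_S]$ with $Y_i\in W$. The value $f(z)$ of $\omega_z$ on these vectors therefore satisfies
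\[
\Delta^2f=\tr(L_S[Y_1,Y_2])\in\cA.
\]
We claim that, at a generic point of $T$, the function $f$ is regular off $\Lambda$, and its residue at $0$ is the value of the Kirillov form of $\cO$ on the two vectors. Granting this, (A2) gives $f\in\cA$. The residue is then zero, so $T$ is isotropic.

To prove the claim, let $z_0$ be either $0$ or a zero of $\Delta$ outside $\Lambda$. There are finitely many such points modulo $\Lambda$. Put $K=zL_S(z)$ in the first case and $K=L_S(z)$ in the second. Substitute $z=z_0+t^N$, with $N$ chosen so that the eigenvalues of $K$ are holomorphic in $t$. They do not depend on $S\in T$, and they are distinct for small $t\neq0$.

Order the eigenvalues. The resulting $K$-invariant flag is a meromorphic function of $(t,S)$ with values in a projective variety, so it is holomorphic outside a set of codimension two. Near $t=0$ and a generic point of $T$ we can thus write
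\[
K=kbk^{-1},
\]
with $k$ holomorphic and invertible, and with $b$ upper triangular and having a diagonal independent of $S$.

Let $\dd$ denote the differential along $T$, and put $\eta=k^{-1}\dd k$. Fix a value of $t$ for which $K$ stays in one orbit, and write $\dd b=[\xi,b]$. The pull-back of the Kirillov form by $K$ is
\begin{equation}
\tr\bigl(b\,(\eta+\xi)\wedge(\eta+\xi)\bigr)=-\dd\tr(b\eta)+\tr(b\,\xi\wedge\xi).
\label{kir}
\end{equation}
The first term on the right is holomorphic in $t$. The second is the pull-back of the Kirillov form by $b$. For $t\neq0$ it vanishes, since $\xi$ can be chosen strictly upper triangular. So the left hand side stays bounded as $t\to0$. For $z_0\neq0$ this shows that $f$ is regular at $z_0$.

For $z_0=0$ and $t\neq0$, the left hand side of (\ref{kir}) is $z\omega_z$. At $t=0$ it is the Kirillov form of $\cO$ restricted to $T$. It remains to see that the last term of (\ref{kir}) vanishes at $t=0$ too. There $b=\nu(vu^T-1)$ is upper triangular, with the eigenvalue $(n-1)\nu$ in a fixed position $j$. We may normalize $v_j=1$ and $u_j=n$, and then $v_i=0$ for $i>j$ and $u_i=0$ for $i<j$. The Kirillov form is a multiple of $\sum_i\dd u_i\wedge\dd v_i$, which is zero on this set. \QED

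\section{Proof of Proposition 7}

Fix a generic $q$ and put $P_k=ge_{kk}g^{-1}$. By Theorem 4,
\[
L'=\sum_kp_kP_k+L'_0=r(z)S(p),
\]
where $S(p)$ is affine in $p$. Since $\sum_kp_k=0$ and $\sum_kP_k=1$, we get $P_k^\circ=r(z)S_k$ for some $S_k\neq0$. In particular $P_k\in W^+$, and $W^+$ is an algebra by Theorem 5.

Choose a constant vector $u$ with $P_1u\not\equiv0$. The matrix with columns $P_1u$ and $P_kL'_0P_1u/L_{k1}$, $k\geq2$, is a scalar multiple of $g$ and is meromorphic on $\C$. We replace $g$ by it. We shall determine the algebra $\cE=g^{-1}W^+g$ and the lattice $N=g^{-1}\C[[z]]^n$.

\head{The algebra.} The $\cA$-algebra $\cE$ contains the $e_{kk}$ and $L$. So it contains the $\cA$-algebra $\cE_0$ generated by the $e_{kk}$ and the $\Phi(q_{kl},z)e_{kl}$, which depends only on $q$. Both algebras are direct sums of their matrix components $\cE^{kl}e_{kl}$ and $\cE_0^{kl}e_{kl}$. Since traces lie in $\cA$, we have $\cE^{kk}=\cA$ and $\cE^{kl}\cE^{lk}\subset\cA$.

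For distinct $k,l,m$, the ideal $\cE_0^{kl}\cE_0^{lk}$ contains
\[
\wp(z)-\wp(q_{kl})\qquad\text{and}\qquad(\wp(z)-\wp(q_{km}))(\wp(z)-\wp(q_{ml})).
\]
For generic $q$ these are coprime polynomials in $\wp(z)$, so the ideal contains 1. Therefore $\cE^{kl}=\cE^{kl}\cE_0^{lk}\cE_0^{kl}\subset\cE_0^{kl}$, and $\cE=\cE_0$.

\head{The lattice.} The matrices $S(p)+\nu$ have rank one and trace $n\nu$, and they form an affine space. Their linear span therefore consists of matrices of rank at most one, and it contains the $S_k$. The non-zero elements of such a linear space have a common image or a common kernel.

The substitution $L'(q,p)\mapsto L'(-q,p)^T$ gives another momentum independent gauge transform of $L$, because $L(-q,p)^T=L(q,p)$. It replaces $r$ by the equivalent $r^{T\otimes T}$, and it exchanges the two alternatives. We may thus assume that there is a common image $\C v$, both for $r$ and for $r_*$.

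Let $\tilde N=g^{-1}(\C[[z]]^n+\C v/z)$. It contains $N$ with codimension one. The operators $e_{kk}$ and $L+\nu/z$ map $N$ into $\tilde N$, and $e_{kk}N\not\subset N$ because $S_k\neq0$. Hence $\tilde N=\sum_ke_{kk}N=\bigoplus_kz^{m_k}\C[[z]]e_k$ for some integers $m_k$, and
\[
N=\Bigl\{f\in\tilde N\Bigm|\sum_kc_k\,(z^{-m_k}f_k)(0)=0\Bigr\}
\]
with all $c_k\neq0$.

Apply $L+\nu/z=\nu J/z+O(1)$ to the vector $z^{m_i}e_i/c_i-z^{m_j}e_j/c_j\in N$, where $m_i\leq m_j$. Unless $m_i=m_j$ and $c_i=c_j$, the $i$-th component of the result has order $m_i-1$, so the result is not in $\tilde N$. Therefore, up to a power of $z$,
\[
N=\Bigl\{f\in\C[[z]]^n\Bigm|\sum_kf_k(0)=0\Bigr\}.
\]
This is the lattice of the Hecke modification used in \cite{LOZ}.

\head{Comparison.} Let $g_*$ be the gauge transformation belonging to $r_*$, taken at the same $q$ and normalized in the same way. It yields the same algebra $\cE$ and, up to a power of $z$, the same lattice $N$. So for a suitable integer $m$, the matrix $\varphi=z^mg_*g^{-1}$ is holomorphic and invertible at $0$, and it conjugates $W$ into the corresponding algebra of $r_*$. Expanded in $w$, the function $r(z-w)Y$ is the unique $W$-valued series with principal part $Y/(z-w)$. Hence $\operatorname{Ad}\varphi(z)\otimes\operatorname{Ad}\varphi(w)$ maps $r$ to $r_*$ near $0$, and by translation on any small disc. \QED

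\begin{thebibliography}{99}

\bibitem{AASZ} G. Aminov, S. Arthamonov, A. Smirnov and A. Zotov, Rational top and its classical r-matrix, arXiv:1402.3189.

\bibitem{AHZ} A. Antonov, K. Hasegawa and A. Zabrodin, Nucl. Phys. B 503 (1997) 747.

\bibitem{AT} J. Avan and M. Talon, Phys. Lett. B 303 (1993) 33.

\bibitem{BD1} A.A. Belavin and V.G. Drinfeld, Funct. Anal. Appl. 16 (1982) 159.

\bibitem{BD2} A.A. Belavin and V.G. Drinfeld, Funct. Anal. Appl. 17 (1983) 220.

\bibitem{BS} H.W. Braden and T. Suzuki, R-matrices for elliptic Calogero-Moser models, hep-th/9309033.

\bibitem{DP} E. D'Hoker and D.H. Phong, Nucl. Phys. B 513 (1998) 405.

\bibitem{ES} P. Etingof and O. Schiffmann, Lectures on Quantum Groups, International Press, 1998.

\bibitem{FP} L. Feh\'er and B.G. Pusztai, The non-dynamical r-matrices of the degenerate Calogero-Moser models, math-ph/0005021.

\bibitem{FW} M. Forger and A. Winterhalder, From dynamical to numerical R-matrices: a case study for the Calogero models, hep-th/0212273.

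\bibitem{H} K. Hasegawa, Commun. Math. Phys. 187 (1997) 289.

\bibitem{HY} B.-Y. Hou and W.-L. Yang, J. Phys. A 32 (1999) 1475.

\bibitem{KZ} T. Krasnov and A. Zotov, Trigonometric integrable tops from solutions of associative Yang-Baxter equation, arXiv:1812.04209.

\bibitem{Kr} I.M. Krichever, Funct. Anal. Appl. 14 (1980) 282.

\bibitem{La} G. Laumon, Duke Math. J. 57 (1988) 647.

\bibitem{LOZ} A. Levin, M. Olshanetsky and A. Zotov, Hitchin systems -- symplectic Hecke correspondence and two-dimensional version, nlin/0110045.

\bibitem{P1} A. Polishchuk, Massey products on cycles of projective lines and trigonometric solutions of the Yang-Baxter equations, math/0612761 (theorems are numbered as in this version).

\bibitem{P2} A. Polishchuk, $A_\infty$-structures associated with pairs of 1-spherical objects and noncommutative orders over curves, Trans. Amer. Math. Soc. 373 (2020).

\bibitem{Sch} T. Schedler, Math. Res. Lett. 10 (2003) 301.

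\bibitem{Sk} E.K. Sklyanin, Dynamical r-matrices for the elliptic Calogero-Moser model, hep-th/9308060.

\bibitem{Sm} A. Smirnov, Correspondence between Calogero-Moser systems and integrable $SL(N,\C)$ Euler-Arnold tops, arXiv:0809.2187.

\end{thebibliography}

\end{document}
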